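\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,thmtools,thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Eigenvalues of dense subgraphs of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How large can the largest eigenvalue of an $m$-vertex subgraph of the hypercube $Q_d$ be? We answer this question of Fink exactly for a positive proportion of all $m$: if $m/2^d$ is close to $1$, $1/2$, $1/4$ or $1/8$, then the initial segment of the binary order is the only maximiser, up to symmetry. We also show that, for all $m$ and $d$, initial segments maximise the generating function of walks at every point $z\ge d+C$, and that among small sets they maximise both the mean exit time and the mean hitting time of the random walk. The proofs combine compressions with two new functional isoperimetric inequalities.
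\end{abstract}

\section{Introduction}

One of the oldest problems in spectral graph theory is to maximise the largest adjacency eigenvalue $\lam_1$ over a class of graphs. For graphs with a given number of edges, Brualdi and Hoffman~\cite{BH} solved it when a clique of that size exists, and Rowlinson~\cite{Row} solved it in general. For subgraphs of the hypercube $Q_d=\{0,1\}^d$ much less is known. Write $\lam_1(U)$ for the largest eigenvalue of the subgraph induced by $U\subseteq Q_d$. The following question is due to Fink (see~\cite{BLL}). Friedman and Tillich~\cite{FT} were led to a version of it by bounds on codes, and it is Problem~7 in the list of Liu and Ning~\cite{LN}.

\begin{question}\label{q:fink}
For given $d$ and $m$, which sets $U\subseteq Q_d$ of size $m$ maximise $\lam_1(U)$?
\end{question}

There are two natural candidates. The first is the Hamming ball. Samorodnitsky~\cite{Sam1} and Bollob\'as, Lee and Letzter~\cite{BLL} proved that balls are asymptotically best over a wide range of radii, and Avni and Samorodnitsky~\cite{AS} widened the range. Bollob\'as, Lee and Letzter also found the exact answer when $103\le m\le d$, and when $m$ is the size of a ball of fixed radius and $d$ is large.

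The second candidate comes from the binary order. Read $x\in Q_d$ as the integer $\sum_i x_i2^{d-i}$, and let $I_m=\{x:x<m\}$. A \emph{copy} of $I_m$ is its image under an automorphism of $Q_d$. By the theorem of Harper, Lindsey, Bernstein and Hart (see~\cite{EKL}), the copies of $I_m$ maximise the number $e(U)$ of edges inside $U$, or equivalently minimise the edge boundary $|\partial U|$. Reeves, Farr, Blundell, Gallagher and Fink~\cite{Reeves} proved that $\lam_1(I_m)\le\log m$, where $\log$ always means $\log_2$. They found by computer that $I_m$ maximises $\lam_1$ for $d\le4$, and observed that a star beats it when $20\le m\le d+1$.

We show that in every dimension $I_m$ is the answer for a positive proportion of the $2^d$ values of $m$. Our first result, which has a short proof, extends the bound of~\cite{Reeves} from initial segments to all dense sets.

\begin{restatable}{thm}{thmLog}\label{thm:log}
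If $U\subseteq Q_d$ and $|U|\ge2^{d-3}$, then $\lam_1(U)\le\log|U|$, with equality if and only if $U$ is a subcube.
\end{restatable}

Our first main result answers Question~\ref{q:fink} on whole intervals of densities.

\begin{restatable}{thm}{thmMain}\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $U\subseteq Q_d$ have size $m$, where $|m2^{-d}-2^{-j}|\le\eps$ for some $j\in\{0,1,2,3\}$. Then $\lam_1(U)\le\lam_1(I_m)$, with equality if and only if $U$ is a copy of $I_m$.
\end{restatable}

Our second main result applies to sets of every size. Let $w_\ell(U)$ be the number of walks of length $\ell$ inside $U$, and for $z>\lam_1(U)$ put
\[W_z(U)=\sum_{\ell\ge0}w_\ell(U)\,z^{-\ell-1}.\]
The edge-isoperimetric theorem says that $I_m$ maximises $w_1$. Stars show that it need not maximise $w_2$. Nevertheless, it maximises the whole sum.

\begin{restatable}{thm}{thmWalks}\label{thm:walks}
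There are absolute constants $C,\eps>0$ with the following property. Let $U\subseteq Q_d$ have size $m$, where $1\le m<2^d$, and let $z\ge d$. Suppose that $z\ge d+C$ or that $\min(m,2^d-m)\le\eps2^d$. Then $W_z(U)\le W_z(I_m)$, with equality if and only if $U$ is a copy of $I_m$.
\end{restatable}

The range $z\ge d+C$ is best possible up to the additive constant, and the $3$ in Theorem~\ref{thm:log} cannot be replaced by $14$; see Example~\ref{ex}.

A simple random walk started at a uniform point of $U$ leaves $U$ after $dW_d(U)/|U|$ steps on average. Started at a uniform point of $Q_d$, it hits $U$ after $d2^{-d}W_d(Q_d\setminus U)$ steps on average. So among sets of any given size up to $\eps2^d$, the initial segment is both the hardest to leave and the hardest to hit. These are exact analogues of the Saint-Venant and isocapacitary inequalities. The statement about exit times was proved by Samorodnitsky~\cite{Sam2} when the size is a power of two.

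Section~\ref{sec:comp} collects facts about compressions and edge boundaries. Sections~\ref{sec:log} and~\ref{sec:cap} contain the two functional inequalities, the first of which gives Theorem~\ref{thm:log}. In Section~\ref{sec:local} we prove that initial segments are best among sets close to a subcube, and in Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:walks}. Section~\ref{sec:conc} describes what remains open.

\section{Compressions}\label{sec:comp}

Inner products and norms are taken with respect to counting measure. Let $A$ be the adjacency matrix of $Q_d$, let $L=d-A$, and write
\[\E(g)=\ip g{Lg}=\sum_{xy\in E(Q_d)}(g(x)-g(y))^2.\]
The letters $c$ and $C$ denote small and large positive constants, which may change from line to line.

We use the compressions of~\cite{BLL}. Let $\sigma$ be either the flip of coordinate $i$, with $\Pi=\{x:x_i=0\}$, or the swap of coordinates $i<l$, with $\Pi=\{x:x_i=0,\,x_l=1\}$. Given $f$, define $f^\sigma$ by placing, for each $x\in\Pi$, the larger of $f(x),f(\sigma x)$ at $x$ and the smaller at $\sigma x$. The rearrangement inequality gives $\E(f^\sigma)\le\E(f)$. This is strict if $f-f\circ\sigma$ has opposite signs at two adjacent vertices of $\Pi$.

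Sets are compressed through their indicator functions. A set is \emph{compressed} if all compressions fix it. Equivalently, it is closed under changing a $1$ to a $0$ and under moving a $1$ to a later vacant position. Any set becomes compressed after finitely many compressions.

\begin{lem}\label{lem:comp}
\begin{enumerate}
\item[(a)] If $U$ is compressed and $I'$ is a copy of $I_m$, then $|U\triangle I'|\ge|U\triangle I_m|$.
\item[(b)] Let $1\le m<2^d$, and let $U$ maximise $\lam_1$, or $W_z$ for some $z\ge d$, among sets of size $m$. Then so does $U^\sigma$. If $U^\sigma$ is a copy of $I_m$, then so is $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $I'=\{x:\sum a_i(2x_i-1)<\theta\}$, where $(a_i)$ is a signed permutation of $(2^{d-1},\dots,1)$. A compression of $I'$ either replaces some $a_i$ by $|a_i|$ or sorts two of the $a_i$. So a sequence of compressions turns $I'$ into $I_m$. Each of them fixes $U$ and does not increase the symmetric difference.

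(b) Let $f\ge0$ be a principal eigenvector of $U$ or, in the second case, the function supported on $U$ with $(z-A)f=1$ on $U$. Note that $1/W_z(U)$ is the minimum of $\ip g{(z-A)g}/\ip1g^2$ over $g$ supported on $U$, and is attained exactly at the multiples of $f$. In both cases it follows that $U^\sigma$ is a maximiser, that $f^\sigma$ is optimal for it, and that $\E(f^\sigma)=\E(f)$.

Suppose that $U^\sigma$ is a copy of $I_m$. Then $U^\sigma$ and $U^\sigma\cap\Pi$ are connected, and $f^\sigma>0$ on $U^\sigma$. Let $\delta=f^\sigma-f^\sigma\circ\sigma$, which is non-negative on $\Pi$. If $\delta(x)=0$ for some $x\in U^\sigma\cap\Pi$, then $\sigma x\in U^\sigma$. Subtracting the equations for $f^\sigma$ at $x$ and $\sigma x$ then shows that $\delta$ vanishes at all neighbours of $x$ in $\Pi$. So on $U^\sigma\cap\Pi$ either $\delta=0$ throughout or $\delta>0$ throughout. In the latter case the sign of $f-f\circ\sigma=\pm\delta$ is constant there, since $\E(f^\sigma)=\E(f)$. Hence $f$ is $f^\sigma$ or $f^\sigma\circ\sigma$.
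\end{proof}

\subsection{Edge boundaries}

We quote two results. The first is due to Ellis, Keller and Lifshitz~\cite{EKL}, and the second is a weak form of a theorem of Bourgain~\cite{Bou}.

\begin{thm}\label{thm:ekl}
There is an absolute constant $C$ such that for every $X\subseteq Q_d$, some copy $I'$ of $I_{|X|}$ satisfies $|X\triangle I'|\le C(|\partial X|-|\partial I_{|X|}|)$.
\end{thm}

\begin{thm}\label{thm:bou}
For every $\eps>0$ there is $c>0$ such that the following holds for all $r\ge1$. If $f:Q_n\to\{0,1\}$ has normalised Fourier coefficients with $\sum_{|J|>r}\hat f(J)^2\le cr^{-2/3}$, then outside a set of at most $\eps2^n$ points, $f$ agrees with a Boolean function of at most $K(\eps,r)$ coordinates.
\end{thm}

The latter lets us pass from functions to sets.

\begin{lem}\label{lem:round}
Consider a sequence of sets $S\subseteq Q_n$ and functions $g$ on $Q_n$ with $\E(g)=O(2^n)$ and $\|g-\one_S\|^2=o(2^n)$. Then there are sets $S'$ with $|S\triangle S'|=o(2^n)$ and $|\partial S'|\le\E(g)+o(2^n)$.
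\end{lem}

\begin{proof}
Fix a small $\eps>0$. The Fourier weight of $\one_S$ above level $r$ is $O(1/r)+o(1)$. By Theorem~\ref{thm:bou} there is a set $J$ of boundedly many coordinates such that the conditional expectation $\phi$ of $\one_S$ given $x_J$ has $\|\phi-\one_S\|_1\le2\eps^22^n$. Let $S'=\{\phi>\theta\}$, with $\theta$ uniform in $[0,1]$.

The mean of $|S\triangle S'|$ is $\|\phi-\one_S\|_1$. The mean of $|\partial S'|$ is $\sum_{xy}|\phi(x)-\phi(y)|$, which is at most the number of edges of $\partial S$ with direction in $J$. As $|J|$ is bounded, this number is at most $\E(g)+o(2^n)$. By Markov's inequality, some $\theta$ gives $|S\triangle S'|\le\eps2^n$ and $(1-2\eps)|\partial S'|\le\E(g)+o(2^n)$. Now let $\eps\to0$ slowly.
\end{proof}

Let $\mathrm{wt}(y)$ be the number of ones in the binary expansion of $y$, so that $e(I_{y+1})-e(I_y)=\mathrm{wt}(y)$. An interval $J\subseteq[0,2^n)$ of length at most $\delta2^n$, where $\delta\le1$, splits into dyadic intervals, at most two of each length. Hence
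\begin{equation}\label{eq:mod}
\Big|\sum_{y\in J}(n-2\,\mathrm{wt}(y))\Big|\le2\sum_{2^i\le\delta2^n}(n-i)2^i\le C\delta\log(2/\delta)\,2^n.
\end{equation}
In particular, $|\partial I_m|/2^d$ is bounded and is uniformly continuous in $m/2^d$.

\section{The subcube is best in codimension at most three}\label{sec:log}

Let $T\subseteq Q_d$. For a binary string $w$, let $T_w$ be the set of points of $T$ that begin with $w$. Call $w$ a \emph{node} if its length $|w|$ is less than $d$ and $T_w\ne\emptyset$. Let $w^*$ be the one of $w0,w1$ with the smaller set, taking $w1$ in a tie, and let $p_w=|T_{w^*}|/|T_w|$. For $0\le p\le1/2$ we write
\[q=1-p,\qquad\beta=1-2p,\qquad\psi(p)=\beta^2p\log(1/p),\]
and $H$ denotes binary entropy. The function $\psi$ vanishes only at $0$ and $1/2$, so it measures how far a node is from looking like a node of a subcube. The power series of $1-H(p)$ in $\beta^2$ has positive coefficients with sum $1$, the first being $1/(2\ln2)$. Therefore
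\begin{equation}\label{eq:ent}
\beta^2/2\le1-H(p)\le\beta^2-0.2786\,\beta^2(1-\beta^2).
\end{equation}

Samorodnitsky~\cite{Sam2} proved the next inequality with only the first term on the right. We use his induction, and also keep track of the variance.

\begin{lem}\label{lem:S}
Let $g\ge0$ vanish outside a non-empty set $T$, and let $\rho=\log(2^d/|T|)$. Let $\mu$ and $V$ be the mean and variance of $g$ on $T$, and let $\mu_w$ be its mean on $T_w$ (zero if $T_w=\emptyset$). Then, with $\alpha=0.9\ln2=0.6238\ldots$ and an absolute constant $c>0$,
\[\E(g)\ge|T|\rho\mu^2+|T|(1.14+\alpha\rho)V+c\sum_w|T_w|\,\psi(p_w)\,\mu_{w^*}^2.\]
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Split by the first coordinate, so that $\E(g)=\E(g_0)+\E(g_1)+\|g_0-g_1\|^2$. We may assume that $|T_1|=p|T|$ with $p\le1/2$. If $p=0$, then $\rho$ drops by $1$ and $\|g_0-g_1\|^2=|T|(\mu^2+V)$, which is enough.

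Let $p>0$. Write $V_0,V_1$ for the variances on $T_0,T_1$, and put $\delta=\mu_0-\mu_1$ and $\Delta=1.14-(1-\alpha)\rho$. The two halves have parameters $\rho-\log2q$ and $\rho-\log2p$. Also $\mu^2=q\mu_0^2+p\mu_1^2-pq\delta^2$ and $V=qV_0+pV_1+pq\delta^2$. So we must show that
\begin{equation}\label{eq:S1}
\frac{\|g_0-g_1\|^2}{|T|}\ge q(\mu_0^2+\alpha V_0)\log2q+p(\mu_1^2+\alpha V_1)\log2p+\Delta pq\delta^2+c\psi(p)\mu_1^2.
\end{equation}
Sorting the values of $g_0$ and $g_1$ does not increase the left side, so we may treat $T_1$ as a subset of $T_0$. Separating the means on $T_0$ and using the triangle inequality, we see that the left side is at least
\[(q\mu_0-p\mu_1)^2/q+\Big(\sqrt{qV_0}-\sqrt{pV_1+p\beta\mu_1^2/q}\Big)^2.\]
We apply $(X-Y)^2\ge(1-\theta)X^2-(\theta^{-1}-1)Y^2$ with $1-\theta=\alpha\log2q=0.9\ln(1+\beta)$. The function $\beta/\ln(1+\beta)=\int_0^1(1+\beta)^s\,ds$ is concave, so it is at least $1+0.44\beta$ on $[0,1]$. Hence
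\[\theta^{-1}-1\le\frac{0.9\beta}{1-0.46\beta}\le-0.9\ln(1-\beta)=-\alpha\log2p.\]
This disposes of $V_0$ and $V_1$.

Write $q\log(1/q)-p=\gamma p\beta$. Then $-2\gamma$ is the second divided difference of $x\log(1/x)$ at $1/2,q,1$. So $\gamma$ is positive and decreasing in $q$, and $\gamma\le2-1/\ln2<0.56$. Substituting $\mu_0=\mu_1+\delta$, what remains of \eqref{eq:S1} is
\begin{equation}\label{eq:S2}
p(1+\gamma\beta-\Delta q)\delta^2+2\gamma p\beta\,\delta\mu_1+S\mu_1^2\ge c\psi(p)\mu_1^2,
\end{equation}
where $S=\beta^2/q-1+H(p)-(\theta^{-1}-1)p\beta/q$. Since $\rho\ge\log2q\ge\beta$, we have $\Delta\le1.14-0.376\beta$, and so $1-\Delta q\ge0.43-0.382\beta+0.188\beta^2>0$. Minimising over $\delta$, and noting that $\gamma=0.56$ is the worst case, we find that the left side of \eqref{eq:S2} is at least $S'\mu_1^2$, where
\[S'=S-\frac{p\beta^2}q\cdot\frac{0.1568(1+\beta)}{0.43+0.178\beta+0.188\beta^2}.\]
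By \eqref{eq:ent},
\[S\ge\frac{p\beta^2}q\Big(1+0.2786(1+\beta)^2-\frac{0.9}{1-0.46\beta}\Big)\ge\frac{p\beta^2}q\big(0.378+0.143\beta-0.075\beta^2\big).\]
Multiplying out, for $0\le\beta\le1$ we have
\begin{multline*}
(0.378+0.143\beta-0.075\beta^2)(0.43+0.178\beta+0.188\beta^2)-0.1568(1+\beta)\\
\ge0.005-0.03\beta+0.06\beta^2\ge0.001.
\end{multline*}
So $S'\ge cp\beta^2$. Also $S'=H(p)-O(p)$ as $p\to0$. Together these give $S'\ge c\psi(p)$.
\end{proof}

Applying the lemma to $|g|$, we get for every non-zero real function $g$
\begin{equation}\label{eq:FK}
\E(g)\ge0.6\,\log\big(2^d/|\supp g|\big)\,\|g\|^2.
\end{equation}

\thmLog*

\begin{proof}
Apply Lemma~\ref{lem:S} to a non-negative principal eigenvector $g$ of $U$, with $T=U$. Here $\E(g)=(d-\lam_1(U))|U|(\mu^2+V)$. So whenever $\rho\le3.02$,
\begin{equation}\label{eq:gap}
\lam_1(U)\le\log|U|-0.003\,V/(\mu^2+V).
\end{equation}
If $\lam_1(U)=\log|U|$, then $V=0$, so $U$ induces a regular graph of degree $\log|U|$. By Theorem~\ref{thm:ekl}, $U$ is a subcube. The converse is clear.
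\end{proof}

\section{The capacity of a small set}\label{sec:cap}

Lemma~\ref{lem:S} will limit what is gained by adding a small set of vertices. To bound from below what is lost by deleting one, we need an inequality for functions that are constant on $T$ but need not vanish outside it. It is essential that the coefficient of $\rho|T|$ below is asymptotically sharp.

\begin{lem}\label{lem:C}
Let $0\le g\le1$, with $g=1$ on a non-empty set $T$. Put $\rho=\log(2^d/|T|)$ and $y=\|g-\one_T\|^2$. Then for every $\tau\ge1$, with absolute constants $c$ and $C$,
\[\E(g)\ge(1-\tau^{-2})\Big(\rho|T|+c\sum_w|T_w|\psi(p_w)\Big)+c\,y\log\frac{2^d}{|\supp g|}-C\tau\sqrt{|T|\,y}.\]
\end{lem}

\begin{proof}
Let $g_w$ be the restriction of $g$ to the vertices that begin with $w$, and let $y_w$ be their contribution to $y$. Then $\E(g)=\sum_{|w|<d}\|g_{w0}-g_{w1}\|^2$. Fix a node $w$, and put
\[p=p_w,\qquad Y=y_w/|T_w|,\qquad r=y_{w^*}/y_w,\qquad\eta=(\sqrt p-\sqrt r)^2+(\sqrt q-\sqrt{1-r})^2,\]
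taking $r=p$ if $y_w=0$. Let $\varphi=1-H(p)+c\psi(p)$ and $\beta'=1-2r$. By Cauchy--Schwarz, $|\beta-\beta'|\le2\sqrt\eta$. We claim that
\begin{equation}\label{eq:C1}
\|g_{w0}-g_{w1}\|^2/|T_w|\ge(1-\tau^{-2})\varphi+cY\beta'^2-C\tau\eta\sqrt Y.
\end{equation}
Sort both functions in decreasing order and discard the first $|T_{w^*}|$ values, which all equal $1$. The triangle inequality shows that the left side is at least $K(r)^2$, where
\[K(r)=\sqrt{\beta+(1-r)Y}-\sqrt{rY}.\]

Suppose first that $Y\ge100$. Then $K(r)^2\ge(\beta+\beta'Y)^2/(4Y)\ge Y\beta'^2/8-\beta^2$. Also $\varphi+\beta^2\le3\beta^2\le6\beta'^2+24\eta$. So $K(r)^2\ge\varphi+Y\beta'^2/16-24\eta$, which gives \eqref{eq:C1}.

Now let $Y\le100$. We first check that, for small enough $c$,
\begin{equation}\label{eq:C2}
K(p)\ge X:=\sqrt{\varphi+c\beta^2Y}.
\end{equation}
If $p\le2^{-12}$, then $K(p)^2=\beta+Y-2\sqrt{pY(\beta+qY)}\ge1-6p+Y/2$, while $\varphi\le1-\frac12p\log(1/p)\le1-6p$. If $p\ge2^{-12}$, we use two bounds: $K(p)\ge\beta/\sqrt q$, by Cauchy--Schwarz, and $K(p)\ge\sqrt Y(\sqrt q-\sqrt p)\ge\beta\sqrt{Y/2}$. Since $\varphi\le(1+c)\beta^2$ and $1/q\ge1+2^{-12}$, a convex combination of their squares gives \eqref{eq:C2}.

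We have $|K(r)-K(p)|\le\sqrt{2Y\eta}$ and $X\le C\beta$. Therefore
\[K(r)^2\ge2XK(r)-X^2\ge\varphi+c\beta^2Y-C\beta\sqrt{Y\eta}.\]
Two uses of the AM--GM inequality give
\[C\beta\sqrt{Y\eta}\le\beta^2\sqrt{cY}/\tau+C'\tau\eta\sqrt Y\le\tfrac c2\beta^2Y+\tfrac12\beta^2\tau^{-2}+C'\tau\eta\sqrt Y.\]
As $\beta^2/2\le\varphi$ and $Y\beta'^2\le2Y\beta^2+80\eta\sqrt Y$, we obtain \eqref{eq:C1}.

If $T_w=\emptyset$, put $r=y_{w1}/y_w$. Then $\|g_{w0}-g_{w1}\|^2\ge y_w(\sqrt{1-r}-\sqrt r)^2\ge y_w\beta'^2/2$.

It remains to sum over $w$. The chain rule for entropy gives $\sum|T_w|(1-H(p_w))=\rho|T|$. It also gives $\sum y_w\beta_w'^2\ge\sum y_w(1-H(r_w))\ge y\log(2^d/|\supp g|)$. Finally,
\[\tfrac12|T_w|\,\eta\sqrt Y=\sqrt{|T_w|y_w}-\sqrt{|T_{w0}|y_{w0}}-\sqrt{|T_{w1}|y_{w1}},\]
so the error terms telescope.
\end{proof}

\section{Initial segments are best near a subcube}\label{sec:local}

Both main results will follow from the next theorem.

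\begin{thm}\label{thm:local}
For every integer $j\ge0$ and real $a_0\ge0$ there is $\eps>0$ with the following property. Suppose that either $\Gamma=I_{2^{d-j}}$ and $-j-\frac12\le a\le a_0$, or $\Gamma=\emptyset$ and $0\le a\le a_0$. Let $U$ be a compressed set of size $m$ with $|U\triangle\Gamma|\le\eps2^d$. Suppose that some non-zero $f\ge0$ supported on $U$ satisfies
\[\ip f{(L+a)f}\le\ip{f'}{(L+a)f'}\]
for every $f'$ supported on $I_m$ with the same sum as $f$. Then $U=I_m$.
\end{thm}

Here is the plan. Suppose that $U$ is obtained from $I_m$ by moving $t>0$ vertices. We divide the cube into cells of size about $t$, and first estimate the worth of a vertex in each cell. Lemmas~\ref{lem:S} and~\ref{lem:C}, together with compression, then show that nearly all the moved vertices lie in boundedly many cells. On these cells the problem reduces to counting edges, up to an error $o(t)$. Theorem~\ref{thm:ekl} then puts $U$ within $o(t)$ of $I_m$, which is absurd. The scheme is a form of concentration-compactness. The middle step resembles the theorems of Keller and Lifshitz~\cite{KeL} and of Keevash and Long~\cite{KL} on sets with small edge boundary, but here we have no bound on the edge boundary.

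Suppose then that there is a sequence of counterexamples with $j$ and $a_0$ fixed and $|U\triangle\Gamma|=o(2^d)$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Constants may depend on $j$ and $a_0$.

Let $I=I_m$ and $t=|U\setminus I|$, so that $1\le t=o(2^d)$. Choose $n$ with $t\le2^n<2t$, and let $k=d-n$. Then $k\to\infty$. A \emph{cell} is a subcube obtained by fixing the first $k$ coordinates. Write $L=k-A_0+L_1$, where $A_0$ is adjacency in the first $k$ directions and $L_1$ is the Laplacian within cells.

Let $u\in Q_d$ be the binary expansion of $m$. Let $P_l$ be the set of vertices that agree with $u$ in the first $l$ coordinates, and let $B_l=P_{l-1}\setminus P_l$ be the $l$th \emph{block}. Thus $I$ is the union of the blocks $B_l$ with $u_l=1$. Put
\[\Omega_l^-=I\setminus P_l,\qquad\Omega_l^+=I\cup P_l,\qquad\Omega=\Omega_k^-,\qquad P=P_k.\]
Let $N=u_1+\dots+u_k$ and $\zeta=A_0\one_\Omega-N$. The function $\zeta$ is constant on cells and vanishes on $P$. Since $m=|\Gamma|+o(2^d)$, we can choose $l_0\le k$ with $l_0\to\infty$ and $\Gamma\in\{\Omega_{l_0}^-,\Omega_{l_0}^+\}$.

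\subsection{The potential of an initial segment}

Let $M=L+a+\kappa E$. Here $Eg$ is the constant function equal to the mean of $g$, and $\kappa=2^{j+1}$, except that $\kappa=0$ if $\Gamma=\emptyset$. Then
\begin{equation}\label{eq:coer}
\ip g{Mg}\ge\|g\|^2\quad\text{for all $g$ supported on }U\cup\Omega_{l_0}^+.
\end{equation}
Indeed, write $g_1=g\one_\Gamma$ and $g_2=g-g_1$. The Laplacian of a cube has spectral gap $2$, so $\ip{g_1}{Mg_1}\ge(j+a+2)\|g_1\|^2\ge\frac32\|g_1\|^2$. By \eqref{eq:FK}, $\ip{g_2}{Mg_2}\ge\omega(1)\|g_2\|^2$. Finally, $|\ip{g_1}{Mg_2}|\le(j+\kappa)\|g_1\|\|g_2\|$.

Let $s>0$ be a number to be chosen. For $X\subseteq\Omega_{l_0}^+$, let $f_X$ be the function supported on $X$ with $Mf_X=s$ on $X$, and let $F_X=s-Mf_X$. Thus $F_X$ vanishes on $X$, and among functions supported on $X$, the function $f_X$ maximises
\[\Phi(g)=2\ip sg-\ip g{Mg}.\]
We regard sets and functions that depend only on the first $l$ coordinates as living on $Q_l$. We write $[x\sim y]$ for the indicator of adjacency.

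\begin{claim}\label{cl:toggle}
Let $l_0\le l\le k$, let $X\subseteq Q_l$ and $y\in Q_l\setminus X$, and suppose that $X'=X\cup\{y\}\subseteq\Omega_{l_0}^+$. Put $v=f_{X'}(y)$. Then
\begin{align*}
F_X(y)&=\big(l+a-\deg_X(y)/l+O(1/l)\big)\,v,\\
f_{X'}(x)-f_X(x)&=\big([x\sim y]+O(1/l)\big)\,v/l&&\text{for }x\in X,\\
F_{X'}(x)-F_X(x)&=\big([x\sim y]+O(1/l)\big)\,v&&\text{for }x\notin X'.
\end{align*}
\end{claim}

\begin{proof}
We work on $Q_l$. We have $f_{X'}-f_X=v(\one_y+\phi)$, where $\phi$ is supported on $X$ and $M(\one_y+\phi)=0$ on $X$. By \eqref{eq:coer}, $\|\phi\|=O(\sqrt l)$, so $E(\one_y+\phi)=O(l^{-2})$.

Let $G=(L+1)^{-1}$. For vertices $x,x'$ at distance $r$,
\[G^i(x,x')=\int_0^\infty\frac{\theta^{i-1}e^{-\theta}}{(i-1)!}\Big(\frac{1-e^{-2\theta}}2\Big)^r\Big(\frac{1+e^{-2\theta}}2\Big)^{l-r}d\theta.\]
This decreases in $r$, and is $O(l^{-i-r})$ for fixed $i$ and $r$. On $X$ we have $(L+1)\phi=A\one_y+(1-a)\phi+O(l^{-2})$. By the maximum principle, $|\phi|\le GA\one_y+CG|\phi|+O(l^{-2})$. Iterating,
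\[|\phi|\le C(G+G^2+G^3)A\one_y+CG^3|\phi|+O(l^{-2}).\]
Also $G^3|\phi|(x)\le G^6(x,x)^{1/2}\|\phi\|=O(l^{-2})$. So $\phi$ is $O(1/l)$ at neighbours of $y$ and $O(l^{-2})$ elsewhere.

Two vertices have at most two common neighbours, so $A(\one_y+\phi)(x)=[x\sim y]+O(1/l)$ for $x\ne y$. This gives the last two formulae. The first follows from the second, since $F_X(y)=vM(\one_y+\phi)(y)$.
\end{proof}

\begin{claim}\label{cl:field}
We can choose $s$ so that $F=F_\Omega$ takes the value $b=k+a-N/k+O(1/k)$ on $P$ and, uniformly,
\begin{align*}
\zeta&\le0&&\text{and}&F&\le b+(1-o(1))\zeta&&\text{outside }\Omega,\\
\zeta&\ge-1&&\text{and}&f_\Omega&\ge1+\big((1-o(1))\zeta-o(1)\big)/k&&\text{on }\Omega.
\end{align*}
\end{claim}

\begin{proof}
For $l_0\le l\le k$ write $f_l=f_{\Omega_l^+}$, $F_l=F_{\Omega_l^-}$ and $v_l=f_l(P_l)$. By Claim~\ref{cl:toggle}, $F_l(P_l)=b_lv_l$, where $b_l=l+a-(u_1+\dots+u_l)/l+O(1/l)$. If $u_l=1$ then $f_l=f_{l-1}$, and if $u_l=0$ then $F_l=F_{l-1}$. We shall see that $v_{l_0}>0$. It follows that $v_l\le v_{l-1}\le(1+O(1/l))v_l$.

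Fix $x\in B_i$ with $i\le k$. Let $i'>i$ be the second position at which $x$ differs from $u$, with $i'=\infty$ if there is none. For $l>i$, the vertex $x$ has a neighbour in $B_l$ exactly when $l=i'$. Let $\xi_l$ be the number of positions $l'\in(i,l]$ with $u_{l'}\ne u_i$ and $l'\ne i'$. Put
\[\gamma_l=\begin{cases}F_l(P_l)-F_l(x)&\text{if }u_i=0,\\ l\,\big(f_l(x)-f_l(P_l)\big)&\text{if }u_i=1.\end{cases}\]
Let $\delta=l_0^{-1/2}$. We show by induction on $l$ that $\gamma_l\ge(1-\delta)v_l\xi_l$ for $l<i'$, and that $\gamma_l\ge(1-2\delta)v_l\xi_l$ for all $l$.

Let $l=l_0$. If $i>l$ or $\Gamma=\emptyset$, then $\gamma_l=\xi_l=0$; in the latter case $F_l=s$, so $v_l>0$. If $\Gamma\ne\emptyset$, then $f_\Gamma$ is a constant $\bar f>0$ on $\Gamma$, and $F_\Gamma=(j+a+A\one_\Gamma)\bar f$ outside $\Gamma$. There are two cases.
\begin{itemize}
\item If $\Gamma=\Omega_l^-$, then $0<v_l=O(\bar f/l)$. For $i\le l$ we have $\gamma_l=\bar f\xi_l$ if $u_i=0$, and $\gamma_l=(1-o(1))l\bar f$ if $u_i=1$.
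\item If $\Gamma=\Omega_l^+$, then $v_l=\bar f$. For $i\le l$ we have $\gamma_l=(l-O(1))v_l$ if $u_i=0$, and $\gamma_l=\xi_l=0$ if $u_i=1$.
\end{itemize}
As $\xi_l\le l$, the induction starts.

Now let $l>l_0$. If $l\le i$ or $u_l=u_i$, then $\xi_l=\xi_{l-1}$ and $\gamma_l\ge\gamma_{l-1}$. Otherwise the block $B_l$ is added to $\Omega_{l-1}^-$ (if $u_i=0$) or removed from $\Omega_{l-1}^+$ (if $u_i=1$). This block is adjacent to $P_l$, so Claim~\ref{cl:toggle} gives
\[\gamma_l\ge\gamma_{l-1}+\big(\xi_l-\xi_{l-1}-O(1/l)\big)v_l.\]
This is enough if $l\ne i'$, and also if $l=i'$ and $\xi_l\ge1$. In the remaining case $l=i'$ and $u_i=\dots=u_{l-1}\ne u_l$. Then swapping coordinates $i$ and $l$ maps $x$ into $P_l$. It preserves $\Omega_l^-$ if $u_i=0$, and $\Omega_l^+$ if $u_i=1$. So $\gamma_l=0=\xi_l$, and the induction is complete.

Choose $s$ so that $v_k=1$, and let $b=b_k$. If $u_i=0$, then $\zeta(x)=-\xi_k$, which gives the first line of the claim. If $u_i=1$, then $\zeta(x)=\xi_k-[x\sim P]$, while $f_\Omega(x)=f_k(x)-([x\sim P]+O(1/k))/k$ by Claim~\ref{cl:toggle}. This gives the second line.
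\end{proof}

\subsection{The moved vertices lie in few cells}

Let $D=U\setminus\Omega$, $R=\Omega\setminus U$ and $\chi=\one_D-\one_R$. Then $|D|\le2^{n+1}$, $|R|\le2^n$ and $|D|-|R|=|I\cap P|$. Let $\pi=\ip{\one_{I\cap P}}{L_1\one_{I\cap P}}$, which is $O(t)$ by \eqref{eq:mod}.

Given $D'\subseteq D$ and $R'\subseteq R$, call $g$ \emph{admissible for $(D',R')$} if its support is a subset of $\Omega\cup D'$ of size at most $2^{d-k/2}$, and if $g\ge0$ on $D'$ and $g\le-1+4/k$ on $R'$. Put
\[\Q(g,D',R')=\ip g{(L+a)g}-2\ip Fg+b(|D'|-|R'|).\]

\begin{claim}\label{cl:upper}
There is a function $g$, admissible for $(D,R)$, with $|\supp g|=O(k^{10}t)$, with $|g+f_\Omega|\le k^{-2}$ on $R$, and with $\Q(g,D,R)\le\pi+o(t)$.
\end{claim}

\begin{proof}
For every $g$ we have $\Phi(f_\Omega+g)=\Phi(f_\Omega)+2\ip Fg-\ip g{Mg}$. The function $g_1=\one_{I\cap P}+k^{-1}\one_\Omega A_0\one_{I\cap P}$ is supported on $I$, and
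\[\ip{g_1}{Mg_1}=(k+a-N/k)|I\cap P|+\pi+o(t)=b|I\cap P|+\pi+o(t).\]
The sum of $f_I$ is $\ip{f_I}{Mf_I}/s>0$. Scale $f$ to have the same sum. Then our hypothesis gives $\Phi(f)\ge\Phi(f_I)\ge\Phi(f_\Omega+g_1)$. So $g_2=f-f_\Omega$ satisfies
\begin{equation}\label{eq:g2}
\ip{g_2}{Mg_2}-2\ip F{g_2}+b(|D|-|R|)\le\pi+o(t).
\end{equation}
On $D$ we have $g_2\ge0$ and $F\le b$. So \eqref{eq:coer} gives $\E(g_2)+\|g_2\|^2=O(k\sqrt t\,\|g_2\one_D\|+t)$. In particular, $\|g_2\|^2=O(k^2t)$.

It remains to cut down the support. Let $g^\delta=\operatorname{sgn}(g_2)\max(|g_2|-\delta,0)$ and $\delta_0=k^{-4}$. The support of $g^{\delta_0}$ has size $O(k^{10}t)$. By \eqref{eq:FK},
\[ck\|g^{\delta_0}\|^2\le\E(g_2)=O\big(k\sqrt t\,\|g^{\delta_0}\|+kt\big),\]
so $\|g^{\delta_0}\|^2=O(t)$. Summing over the powers of two $\delta\in[2\delta_0,k^{-2}]$, we have $\sum_\delta\delta|g^\delta|\le8|g^{\delta_0}|^2$ pointwise. So one of them has $\delta\|g^\delta\|_1=o(t)$.

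Take $g=g^\delta$ and $r=g_2-g$, so that $|r|\le\delta$. Both are non-decreasing functions of $g_2$, so $\ip g{Lr}\ge0$. Also $\ip r{Mr}\ge0$, $\ip g{(a+\kappa E)r}=o(t)$ and $\ip Fr\le b\delta|D|=o(t)$. Since $\ip g{Eg}\ge0$, the claim follows from \eqref{eq:g2}.
\end{proof}

\begin{claim}\label{cl:lower}
If $g$ is admissible for $(D',R')$, then
\begin{multline*}
\Q(g,D',R')\ge-C(|D'|+|R'|)+ck\|g-\one_{D'}+\one_{R'}\|^2\\
+c\sum_w|D'_w|\psi(p_w)\mu_{w^*}^2+c\sum_w|R'_w|\psi(p_w),
\end{multline*}
where the sums are over the nodes of $D'$ and of $R'$, and $\mu_w$ is the mean of $g$ on $D'_w$.
\end{claim}

\begin{proof}
Let $g^+,g^-$ be the positive and negative parts of $g$, so $\E(g)\ge\E(g^+)+\E(g^-)$. With $\theta=1-4/k$, write $g^-=\theta g_1+g_2$, where $g_1=\min(g^-/\theta,1)$. Then $\E(g^-)\ge\theta^2\E(g_1)+\E(g_2)$. Apply Lemma~\ref{lem:C} with $\tau=\sqrt k$ to $g_1$, absorbing its last term by AM--GM, and apply \eqref{eq:FK} to $g_2$. (If $R'=\emptyset$, use \eqref{eq:FK} alone.) This gives
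\[\E(g^-)\ge(b-C)|R'|+ck\|g^--\one_{R'}\|^2+c\sum_w|R'_w|\psi(p_w).\]

Each vertex of $B_i$ has just one neighbour in $P_i$. So the edges between $\Omega$ and its complement split into two star forests of maximum degree at most $k$, according to which end lies in the earlier block. Each forest has spectral radius at most $\sqrt k$. Writing $g_3=g\one_{D'}$ and $g_4=g^+\one_\Omega$, we get from \eqref{eq:FK}
\[\E(g^+)\ge\E(g_3)-4\sqrt k\,\|g_3\|\|g_4\|+0.3k\|g_4\|^2\ge\E(g_3)-C\|g_3\|^2+ck\|g_4\|^2.\]
Now apply Lemma~\ref{lem:S} to $g_3$, for which $\rho\ge k-1$. We have $F\le b$ on $D'$ and $(k-1)\mu^2-2b\mu+b\ge b(\mu-1)^2-C\mu^2$. Hence
\[\E(g_3)-2\ip Fg+b|D'|\ge ck\|g_3-\one_{D'}\|^2-C\|g_3\|^2+c\sum_w|D'_w|\psi(p_w)\mu_{w^*}^2.\]
Add these bounds. The error $C\|g\|^2$ is absorbed, since $\|g\|^2\le2(|D'|+|R'|)+2\|g-\one_{D'}+\one_{R'}\|^2$.
\end{proof}

From now on $g$ is the function from Claim~\ref{cl:upper}. The last two claims give
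\begin{equation}\label{eq:flat}
\|g-\chi\|^2=O(t/k),\qquad\sum_w|D_w|\psi(p_w)\mu_{w^*}^2+\sum_w|R_w|\psi(p_w)=O(t).
\end{equation}

\begin{claim}\label{cl:few}
For each fixed $\eps>0$ there is a union $Z$ of boundedly many cells such that $|(D\cup R)\setminus Z|\le\eps t$. Moreover, each vertex of $\Omega\setminus Z$ has at most two neighbours in $Z\cap\Omega$, and each vertex outside $\Omega\cup Z$ has at most two neighbours in $Z\setminus\Omega$.
\end{claim}

\begin{proof}
We first treat $D$. For $0<\eta\le1/4$, call $x\in D$ \emph{$\eta$-regular} if
\begin{itemize}
\item $|D_{w'}|\ge\eta|D_w|$ for all consecutive prefixes $w,w'$ of $x$, and
\item the sum of $\beta_w^2=(1-2p_w)^2$ over the prefixes $w$ of $x$ with $p_w\ge\eta$ is at most $\eta^{-2}$.
\end{itemize}
By \eqref{eq:flat}, the union of the sets $D_w$ with $\mu_w<1/2$ has size $o(t)$. For fixed $\eta$, the same is then true of the union of the sets $D_w$ with $p_w\ge\eta$ and $\mu_{w^*}<1/2$. Over the nodes with $\mu_{w^*}\ge1/2$ we have $\sum|D_w|\psi(p_w)=O(t)$. Now $\psi(p)\ge\frac14p\log(1/\eta)$ for $p<\eta$, and $\psi(p)\ge\eta\beta^2$ for $p\ge\eta$. By Markov's inequality,
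\begin{equation}\label{eq:reg}
\text{at most $Ct/\log(1/\eta)+o(t)$ points of $D$ are not $\eta$-regular.}
\end{equation}

Put $\eps'=\eps/6$, fix $\eta$ so that this is at most $\eps't$, and discard these points. A block $B_i$ with $i\le k$ that contains a regular point has $|D\cap B_i|\ge\eta|D\cap P_{i-1}|$. So, for a constant $K$, the blocks of this kind after the first $K$ contain at most $\eps't$ points of $D$ in total. Discard them, and also the blocks with fewer than $\eps't/K$ regular points.

Let $B_i$ be a remaining block. Then $D\cap B_i=U\cap B_i$ is compressed, so $w^*=w1$ at each of its nodes. Start from the string defining $B_i$, and append zeros until reaching a string $w$ with $p_w\ge\eta$ or $|w|=d$. All regular points of $B_i$ lie in $D_w$. We show that
\begin{equation}\label{eq:depth}
|w|\ge k-O(1).
\end{equation}
We may assume that $|w|<d$. Then $S=D_{w1}$ has size at least $\eta\eps't/K$. By \eqref{eq:reg} we can fix $\eta'$ so that three quarters of the points of $S$ are $\eta'$-regular.

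Consider the pairs $(x,v)$ in which $x\in S$ is $\eta'$-regular and $v$ is a prefix of $x$ with $|v|>|w|$ and $p_v<\eta'$. For such a pair, $x$ has a $0$ in position $|v|+1$. Move the $1$ in position $|w|+1$ there. The result lies in $D$, as $U$ is compressed. This map is injective. Indeed, restore the $1$ in position $|w|+1$. Then $v$ is the first prefix at which the resulting string enters a branch containing less than an $\eta'$ fraction of the points. So there are at most $|D|$ pairs.

Hence at least half of the points $x\in S$ are $\eta'$-regular and lie in at most $4|D|/|S|=O(1)$ pairs. For these points $\sum_v\beta_v^2=O(1)$, where $v$ now runs over all prefixes of $x$ with $|w|<|v|<d$. Let $v'$ be the prefix of $x$ that follows $v$. For a uniformly random $x\in S$, each factor in
\[\prod_v\frac{2|D_{v'}|/|D_v|}{1+\beta_v^2}=\frac{2^{d-|w|-1}}{|S|}\prod_v\frac1{1+\beta_v^2}\]
has conditional mean $1$. So the product has mean $1$, and $2^{d-|w|}=O(|S|)=O(t)$. This proves \eqref{eq:depth}.

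The same argument applies to $R$, with the roles of $0$ and $1$ exchanged and without the factors $\mu_{w^*}$. So for some $k'=k-O(1)$, all but $\eps t$ points of $D\cup R$ lie in the union $Z$ of $P_{k'}$ and boundedly many subcubes
\[Z_i=\{x\in B_i:x_{i+1}=\dots=x_{k'}=u_i\},\qquad i\le k'.\]
Finally, let $x\in B_i\setminus Z$, so that $i\le k'$. Flipping a coordinate $l<i$ gives a vertex of $B_l$, which is not in $Z_l$ if $u_l=u_i$. Flipping a coordinate $l>i$ gives a vertex of $B_i$, and at most one of these is in $Z_i$. Coordinate $i$ gives one more neighbour.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Fix a small $\eps>0$, take $Z$ from Claim~\ref{cl:few}, and let $D'=D\setminus Z$ and $R'=R\setminus Z$. Below, constants implicit in $O(\cdot)$ may depend on $\eps$, but $C$ does not. A set as a subscript of $g$ or $\chi$ denotes restriction to that set.

We first separate $Z$ from the rest of the cube. Put
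\[\phi=\one_{\Omega\setminus Z}A_0\chi_Z,\qquad h=(L_1+k)^{-1}\phi,\qquad g'=g-g_Z-h.\]
The operator $k(L_1+k)^{-1}$ averages within cells. So $h$ is supported on $O(k)$ cells adjacent to $Z$, it is $O(1/k)$, and $h\ge-2/k$ by Claim~\ref{cl:few}. As $g\le-1+2/k$ on $R$, the function $g'$ is admissible for $(D',R')$. Claim~\ref{cl:lower} gives $\Q(g',D',R')\ge-C\eps t$.

Outside $Z$ we have
\[(L+a)(g_Z+h)=-\one_{Q_d\setminus\Omega}A_0\chi_Z+r,\qquad r=\one_{Q_d\setminus Z}\big(ah-A_0h-A_0(g_Z-\chi_Z)\big).\]
Two cells have at most two common neighbours. So outside $Z$, the function $A_0h$ is $O(1/k)$ and is supported on $O(k^2)$ cells. By \eqref{eq:flat}, $A_0(g_Z-\chi_Z)$ has norm $O(\sqrt{t/k})$ on each of $O(k)$ cells, and vanishes on the others. Thus $\|r\|=O(\sqrt t)$, and $r$ has norm $o(\sqrt t)$ on each single cell.

On the other hand, $g'$ is within $o(\sqrt t)$ of $\one_{D'}-\one_{R'}$ in norm. Claim~\ref{cl:few}, applied with arbitrarily small values in place of $\eps$, therefore shows that $\ip r{g'}=o(t)$. Since $A_0\chi_Z\le2$ and $g'\ge0$ on $D'$, we get
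\[\ip{g'}{(L+a)(g_Z+h)}\ge-2\eps t-o(t).\]
As $\|h\|^2=O(t/k)$, we also get
\[\ip{g_Z+h}{(L+a)(g_Z+h)}=\ip{g_Z}{(L+a)g_Z}-\ip\phi h+o(t).\]
Moreover, with $Y$ running over the cells in $Z$,
\[\ip\phi h\le\frac{\|\phi\|^2}k\le\sum_Y\frac{N+\zeta(Y)}k\|g_Y\|^2+o(t).\]
Inserting these bounds into Claim~\ref{cl:upper} gives
\begin{equation}\label{eq:Z}
\ip{g_Z}{(L_1-A_0)g_Z}+\sum_Y\Theta_Y\le\pi+C\eps t,
\end{equation}
where $\Theta_Y=(b-\zeta(Y)/k)\|g_Y\|^2-2\ip F{g_Y}+b\ip1{\chi_Y}$.

We now estimate $\Theta_Y$ vertex by vertex, using Claim~\ref{cl:field}. A vertex of $D$ contributes at least
\[b-\max(F,0)^2/b\ge(2-o(1))\min(-\zeta,\sqrt k).\]
A vertex of $R$ contributes at least
\[(b-\zeta/k)(f_\Omega-k^{-2})^2-b\ge(2-o(1))\min(\zeta,\sqrt k)-o(1).\]
The other vertices contribute at least $0$. Pass to a subsequence along which the number of cells in $Z$ is constant, and each $\zeta(Y)$ is either constant or tends to $\pm\infty$. In the first case $\Theta_Y\ge-2\ip\zeta{\chi_Y}-o(t)$. In the second case $\Theta_Y\ge\omega(1)\|\chi_Y\|^2$. Since $\ip{g_Z}{A_0g_Z}=O(t)$, inequality \eqref{eq:Z} shows that $\|\chi_Y\|^2=o(t)$ in the second case, and that $\ip{g_Y}{L_1g_Y}=O(t)$ for every $Y$.

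Apply Lemma~\ref{lem:round} in each cell $Y$ of the first kind, to $D\cap Y$ and $g_Y$ or to $R\cap Y$ and $-g_Y$. Add the resulting sets to $\Omega$, or delete them from it, to obtain a set $U'$. Then $|U'\triangle U|\le2\eps t$. For any set $X$, with $\chi'=\one_X-\one_\Omega$, define
\[\Psi(X)=\ip{\chi'}{(L_1-A_0)\chi'}-2\ip\zeta{\chi'}.\]
We have $\Psi(I)=\pi$, so \eqref{eq:Z} gives $\Psi(U')\le\Psi(I)+C\eps t$. But $\Psi$ only counts edges: expanding $\ip{\one_X}{A\one_X}$ shows that
\[\Psi(X)=(n+2N)(|X|-|\Omega|)-2e(X)+2e(\Omega).\]

In particular, $\Psi(I_{y+1})-\Psi(I_y)=n+2N-2\,\mathrm{wt}(y)$. Let $y'$ consist of the last $n$ digits of $y$. This increment equals $n-2\,\mathrm{wt}(y')$ for $y\in P$. It is at least $n-2\,\mathrm{wt}(y')-2$ in the next cell, and at most $n-2\,\mathrm{wt}(y')+2$ in the previous cell. So \eqref{eq:mod} gives $\Psi(I_{|U'|})\ge\Psi(I)-C\eps\log(1/\eps)\,t$. Therefore
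\[|\partial U'|-|\partial I_{|U'|}|=\Psi(U')-\Psi(I_{|U'|})\le C\eps\log(1/\eps)\,t.\]
By Theorem~\ref{thm:ekl}, $U$ differs from some copy of $I$ in at most $C\eps\log(1/\eps)\,t$ vertices. By Lemma~\ref{lem:comp}(a), it differs from every copy in at least $2t$ vertices. For small $\eps$ this is a contradiction, and Theorem~\ref{thm:local} is proved.\qed

\section{Initial segments are best for a positive proportion of orders}\label{sec:main}

\thmMain*

\begin{proof}
Suppose not. By Lemma~\ref{lem:comp}(b), for some $j\le3$ there is a sequence of compressed maximisers $U\ne I_m$ with $m/2^d\to2^{-j}$. Let $\lam=\lam_1(U)$, and let $f\ge0$ be a principal eigenvector with mean $1$ on $U$. By \eqref{eq:mod},
\[\lam\ge\lam_1(I_m)\ge d-|\partial I_m|/m=d-j-o(1).\]
So \eqref{eq:gap} gives $\lam=d-j+o(1)$ and $\|f-\one_U\|^2=o(2^d)$. Hence $\E(f)=(j2^{-j}+o(1))2^d$.

By Lemma~\ref{lem:round} and \eqref{eq:mod}, there is a set $S'$ with $|U\triangle S'|=o(2^d)$ and $|\partial S'|\le|\partial I_{|S'|}|+o(2^d)$. Theorem~\ref{thm:ekl} and Lemma~\ref{lem:comp}(a) now give $|U\triangle I_{2^{d-j}}|=o(2^d)$.

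Take $a=\lam-d$, so that $L+a=\lam-A$. This quadratic form vanishes at $f$. It is non-negative on functions supported on $I_m$, because $\lam\ge\lam_1(I_m)$. So Theorem~\ref{thm:local} gives $U=I_m$, a contradiction.
\end{proof}

\thmWalks*

\begin{proof}
By Lemma~\ref{lem:comp}(b), it is enough to show that a compressed maximiser $U$ equals $I_m$. Let $f$ be the function supported on $U$ with $(z-A)f=1$ on $U$. It is positive on $U$. By the variational formula for $1/W_z$ in the proof of that lemma, it satisfies the inequality in Theorem~\ref{thm:local} with $a=z-d$.

The case $\Gamma=\emptyset$, $a_0=1$ of that theorem gives the result for $m\le\eps_02^d$ and $d\le z\le d+1$, where $\eps_0>0$ is an absolute constant. Regarding $Q_d$ as a subcube of $Q_{\lfloor z\rfloor}$, we get the result whenever $m\le\eps_02^{\lfloor z\rfloor}$. This covers all $m\le\eps_02^d$, and all $z\ge d+C$ with $C=\lceil\log(1/\eps_0)\rceil$. If $2^d-m\le\eps2^d$ and $z\le d+C$, apply Theorem~\ref{thm:local} with $j=0$ and $a_0=C$.
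\end{proof}

\section{Conclusion}\label{sec:conc}

Question~\ref{q:fink} remains open in general. Our constants $\eps$ come from a compactness argument, and we have not estimated them. We expect the gaps between our four intervals to be an artefact of the proof.

\begin{question}
Does $I_m$ maximise $\lam_1$ for every $m\ge2^{d-3}$? Does it maximise $W_z$ for every $m<2^d$ and every $z\ge d$?
\end{question}

A fixed positive density is not enough on its own to make initial segments best.

\begin{ex}\label{ex}
The Hamming ball of radius $2$ in $Q_{22}$ has $254$ vertices and largest eigenvalue $\sqrt{22+2\cdot21}=8$. Adding two neighbouring vertices gives a set $U$ of size $2^8$ with $\lam_1(U)>8$. So the subcube of codimension $14$ is not a maximiser in $Q_{22}$. By taking products with a cube, the same holds in every higher dimension. Also $W_z(U)>W_z(I_{256})$ when $z$ is just above $\lam_1(U)>d-14$.
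\end{ex}

The least codimension at which a subcube fails to maximise $\lam_1$ therefore lies between $4$ and $14$. It would be interesting to find it.

\end{document}
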